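\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\cut}{\,|\,}

\title{Floer's exact triangle and Property P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka proved that $+1$--surgery on a non-trivial knot in
$S^3$ yields a manifold whose fundamental group has a non-trivial
representation in $\SO(3)$. We deduce this from Floer's exact triangle,
Gabai's sutured hierarchies, and the Donaldson invariants of a single
$4$--manifold. The proof uses no excision theorem, no calculation of the
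Floer homology of $S^1\times\Sigma_g$ for $g>1$, and no prior knowledge
that $0$--surgery is irreducible.
\end{abstract}

\section{Introduction}

Write $Y_r(K)$ for the result of Dehn surgery with coefficient $r$ on a
knot $K\subset S^3$. Kronheimer and Mrowka \cite{KM-P} settled the
Property P conjecture by proving the following theorem.

\begin{thm}\label{thm:main}
For every non-trivial knot $K\subset S^3$, the group $\pi_1(Y_1(K))$ has a
non-trivial homomorphism to $\SO(3)$.
\end{thm}

This note gives a simpler proof. Beyond the formal properties of instanton
Floer homology and classical topology, it draws on three results:
(a) Floer's exact triangle \cite{Floer,BD,Scaduto}; (b) Gabai's theorem
that a taut sutured manifold has a hierarchy \cite{Gabai1}; and (c) the
Donaldson series of a K3 surface blown up twice \cite{KM-Structure,FS},
which serves only to show that one operator is not nilpotent.

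Here is the idea. A surface $R$ in a $3$--manifold acts on Floer homology
by an operator $\mu(R)$, and the spectral radius of this operator is a
seminorm on second homology. Let $r_g$ be its largest possible value for a
surface of genus $g$ on which the bundle is non-trivial. Whenever
$r_g>r_{g-1}$, the exact triangle shows that attaining this value is
unaffected by cutting and regluing along $R$, and hence that every fibre of
genus $g$ attains it. Now the single manifold $S^1\times\Sigma_2$ has
fibrations of every genus $g\ge2$. Comparing them gives
$r_g=(g-1)r_2$, by a short induction. With this linearity in hand, the
triangle inequality for the seminorm carries non-vanishing from the product
at the end of a hierarchy back to its beginning.

\subparagraph{Remarks}
The proof in \cite{KM-P}, and its variant in \cite{KM-Dehn}, pass through
taut foliations, contact structures, symplectic caps and a case of Witten's
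conjecture. The simplest earlier proof known to us, and the closest to this
one, is the later proof of Kronheimer and Mrowka in
\cite[Section 7]{KM-Sutures}. In addition to (a) and (b), it uses:
\begin{itemize}
\item Mu\~noz's determination \cite{Munoz} of the Floer ring of
$S^1\times\Sigma_g$ for all $g$, which gives the spectrum of
$\mu(\Sigma_g)$ and the dimension of the top eigenspace;
\item excision theorems for tori and for surfaces of higher genus, and the
invariance and decomposition theorems for sutured instanton homology that
are built on them;
\item Gabai's theorem \cite{Gabai3} that $Y_0(K)$ is irreducible.
\end{itemize}
None of these is used here. The only decomposition statement we need is
Proposition~\ref{prop:closure}, which is elementary and is proved in full.
We treat only Theorem~\ref{thm:main}, and not the companion theorem in
\cite{KM-P} about general irreducible $3$--manifolds.

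Several steps are borrowed. Closures of sutured manifolds, the proof of
Lemma~\ref{lem:bound}, and the plan of following an extreme eigenvalue
along a hierarchy come from \cite{KM-Sutures}; the plan has a Heegaard
Floer precedent in \cite{Juhasz}. The use of an exact triangle and an
adjunction inequality to reglue along a surface appears in
\cite{OS,BS}. Passing between closed manifolds by repeated regluing is the
theme of Gabai's internal hierarchy, which Ni \cite{Ni} applied to Heegaard
Floer homology. The cabling step in Lemma~\ref{lem:cable} is due to Lidman,
Pinz\'on-Caicedo and Zentner \cite{LPZ}. What appears to be new is the
proof of Proposition~\ref{prop:linear}, in which the adjunction inequality
and the invariance under regluing are obtained together, each from the
other, and the uniform construction of closures in
Proposition~\ref{prop:closure}.

\section{Instanton homology and surfaces}

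\subsection{Floer groups and the exact triangle}

All manifolds are oriented. We recall the standard facts that we use; see
\cite{Donaldson,BD}, or the summary in \cite[Section 7.1]{KM-Sutures}.

Let $Y$ be a closed connected $3$--manifold. We specify an $\SO(3)$ bundle
on $Y$ by the class $w\in H_1(Y;\Z/2)$ dual to its second Stiefel--Whitney
class, or by a $1$--manifold representing that class. The pair $(Y,w)$ is
\emph{admissible} if $w\cdot R$ is odd for some closed surface $R$. It then
has an instanton Floer homology $I(Y,w)$, a finite-dimensional complex
vector space with a relative $\Z/8$ grading. The classes $h\in H_2(Y;\Z)$
act on it by commuting operators $\mu(h)$ of degree $-2$, which depend
linearly on $h$.

A cobordism carrying a bundle, with admissible boundary components, induces
a linear map between the tensor products of the Floer groups of its
incoming and outgoing ends. These maps are compatible with gluing. They
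intertwine $\mu(h)$ and $\mu(h')$ when an incoming class $h$ is homologous
to an outgoing class $h'$. If a closed $4$--manifold is divided along an
admissible pair, its Donaldson invariants on classes from the two sides are
pairings of relative invariants. Signs and non-zero normalizing constants
in these statements will not matter.

There is also a Floer group $I(Y)=I(Y,0)$ when $Y$ is an integral homology
sphere. It is built from irreducible flat $\SU(2)$ connections, and
vanishes if every homomorphism $\pi_1(Y)\to\SO(3)$ is trivial.

\begin{thm}[Floer \cite{Floer,BD}; in this form, {\cite[Theorem
2.1]{Scaduto}}]\label{thm:triangle}
Let $C$ be a framed knot in $Y$, and $w$ a closed $1$--manifold in its
complement. Let $Y_0$ and $Y_1$ be the results of $0$-- and $1$--surgery on
$C$, and let $m\subset Y_0$ be the core of the new solid torus. There is an
exact sequence
\[
 \cdots\to I(Y,w)\to I(Y_0,w+m)\to I(Y_1,w)\to I(Y,w)\to\cdots,
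\]
with maps induced by the surgery cobordisms, provided that each of the
three pairs is admissible or is a homology sphere.
\end{thm}

\subsection{The spectral radius}

For $(Y,w)$ admissible and $h\in H_2(Y;\Z)$, put
\[
 \|h\|_w=\max\bigl\{\,|\lambda| : \lambda\text{ is an eigenvalue of
 $\mu(h)$ on $I(Y,w)$}\,\bigr\},
\]
with $\|h\|_w=0$ if $I(Y,w)=0$. Commuting operators can be made triangular
simultaneously, so $\|\cdot\|_w$ is a seminorm. For $g\ge1$, let $\Sigma_g$
be the closed surface of genus $g$, and define
\[
 A_g=I(S^1\times\Sigma_g,\,S^1\times\mathrm{pt}),\qquad
 r_g=\|\Sigma_g\|_{S^1\times\mathrm{pt}}.
\]

\begin{lem}\label{lem:bound}
If $R\subset Y$ is a closed connected surface of genus $g\ge1$ and
$w\cdot R$ is odd, then $\|R\|_w\le r_g$.
\end{lem}

\begin{proof}
Remove from $[0,1]\times Y$ a neighbourhood $D^2\times R$ of
$\{\frac12\}\times R$. The remaining cobordism gives a map
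\[
 \Phi\colon A_g\otimes I(Y,w)\to I(Y,w),\qquad
 \Phi\circ(\mu(\Sigma_g)\otimes1)=\mu(R)\circ\Phi.
\]
This map is onto, because putting $D^2\times R$ back restores the product
cobordism. So every polynomial that annihilates $\mu(\Sigma_g)$ also
annihilates $\mu(R)$.
\end{proof}

\begin{lem}\label{lem:start}
We have $r_1=0$ and $r_2>0$.
\end{lem}

\begin{proof}
The Floer complex for $A_1$ has just two generators, whose degrees differ
by $4$ (see \cite{BD}). An operator of degree $-2$ on $A_1$ is therefore
zero.

For $r_2$ we use an example that also appears in \cite{Munoz2}. Realize a
K3 surface as a double cover of $\CP^2$ branched along a sextic. The
preimage of a general line has genus $2$ and square $2$. Blow up two of its
points, to obtain a manifold $X$ with exceptional classes $E_1,E_2$. The
proper transform $\Sigma$ has genus $2$ and square $0$, and
$E_i\cdot\Sigma=1$. The K3 surface has simple type and Donaldson series
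$e^{h\cdot h/2}$ \cite{KM-Structure}. By the blow-up formula
\cite[Theorem 5.1]{FS}, the invariants of $X$ for bundles with $c_1=E_1$
satisfy
\[
 D_X^{E_1}\bigl((1+\tfrac x2)e^{h}\bigr)
   =\pm\,e^{h\cdot h/2}\sinh(E_1\cdot h)\cosh(E_2\cdot h),
\]
where $x$ is the class of a point. For $h=t\Sigma$ this is
$\pm\sinh t\cosh t$.

Divide $X$ along the boundary of a neighbourhood $D^2\times\Sigma$. Then
$D_X^{E_1}(x^j\Sigma^d)$ is obtained by applying a linear functional to
$\mu(\Sigma)^d\psi$, where $\psi\in A_2$ is the relative invariant of
$D^2\times\Sigma$. If $r_2$ were zero, then $\mu(\Sigma)$ would be
nilpotent, and $\sinh t\cosh t$ would be a polynomial in $t$.
\end{proof}

\subsection{Regluing and linear growth}

Let $R\subset Y$ be a closed, connected, non-separating surface of genus
$g\ge2$. Call the pair $(Y,R)$ \emph{extremal} if
\[
 \|R\|_w=r_g\quad\text{for every $w$ with $w\cdot R$ odd.}
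\]
To \emph{reglue} the pair is to cut $Y$ along $R$ and glue it up again by
an orientation-preserving diffeomorphism of $R$.

\begin{lem}\label{lem:reglue}
Suppose that $r_g>r_{g-1}$ for some $g\ge2$. Then, for pairs of genus $g$,
regluing preserves extremality, and $(Y,R)$ is extremal whenever $R$ is a
fibre of a fibration $Y\to S^1$.
\end{lem}

\begin{proof}
Let $C$ be a non-separating simple closed curve on $R$, framed by $R$.
Apply Theorem~\ref{thm:triangle} to $C$ and any closed $1$--manifold
$w\subset Y\setminus C$ with $w\cdot R$ odd. The manifold $Y_1$ is the
regluing of $Y$ by a Dehn twist along $C$. A parallel copy of $R$ lies in
all three manifolds. So all three pairs are admissible, and the maps in the
triangle commute with $\mu(R)$.

In $Y_0$, the surface $R$ compresses to a connected surface of genus $g-1$.
By Lemma~\ref{lem:bound} and the hypothesis, $\mu(R)$ has no eigenvalue of
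modulus $r_g$ on $I(Y_0,w+m)$. The triangle remains exact on each
generalized eigenspace, and so
\begin{equation}\label{eq:twist}
 \|R\|_w=r_g\ \text{ in }Y\quad\Longleftrightarrow\quad
 \|R\|_w=r_g\ \text{ in }Y_1.
\end{equation}
Every class in $H_1(Y;\Z/2)$ or $H_1(Y_1;\Z/2)$ has a representative in
$Y\setminus C$, and Dehn twists along non-separating curves generate the
mapping class group. This proves the first assertion.

For the second, we may now assume that $Y=S^1\times R$. Let $C'$ be the
curve of slope $1$ on the boundary of a tubular neighbourhood of $C$. It is
homologous to $C$ in $Y$, and to zero in $Y_1$. Applying \eqref{eq:twist}
to both $w$ and $w+C'$, we find that the condition $\|R\|_w=r_g$ in $Y$ is
unchanged when $C$ is added to $w$. The condition holds for
$w=S^1\times\mathrm{pt}$ by definition, and every class that is odd on $R$
is obtained from this one by adding such curves.
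\end{proof}

\begin{prop}\label{prop:linear}
For all $g\ge1$ we have $r_g=(g-1)r_2$. In particular, the conclusions of
Lemma~\ref{lem:reglue} hold in every genus $g\ge2$.
\end{prop}

\begin{proof}
Let $Y=S^1\times\Sigma_2$, with $S^1=\R/\Z$. Choose a non-separating simple
closed curve $C\subset\Sigma_2$, a smooth map $f\colon\Sigma_2\to S^1$ dual
to it, and a class $w$ that is odd on both $\Sigma_2$ and the torus
$\Theta=S^1\times C$. Since $r_2>r_1=0$, Lemmas~\ref{lem:reglue}
and~\ref{lem:bound} give
\[
 \|\Sigma_2\|_w=r_2,\qquad\|\Theta\|_w=0.
\]

The formula holds for $g\le2$. Let $g\ge3$, and assume it for $g-1$. The map
\[
 Y\to S^1,\qquad(\theta,y)\mapsto(g-1)\theta+gf(y)
\]
is a fibration. Its fibre $F$ represents the primitive class
$(g-1)[\Sigma_2]+g[\Theta]$, and so is connected. It covers $\Sigma_2$ with
degree $g-1$, and so has genus $g$. Moreover $w\cdot F\equiv2g-1$ is odd.
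By Lemma~\ref{lem:bound} and the seminorm property,
\[
 r_g\ \ge\ \|F\|_w\ =\ (g-1)r_2\ >\ (g-2)r_2\ =\ r_{g-1}.
\]
Thus Lemma~\ref{lem:reglue} applies in genus $g$. It says that $(Y,F)$ is
extremal, so the first inequality is an equality.
\end{proof}

\section{Proof of the theorem}

\subsection{Hierarchies and closures}

We write $N\cut S$ for a manifold $N$ cut open along a hypersurface $S$.
A \emph{sutured manifold} is a compact $3$--manifold $M$, possibly
disconnected, with a division $\partial M=R_+\cup\gamma\cup R_-$. Here
$\gamma=s\times[0,1]$ is a union of annuli, with
$\partial R_+=s\times\{1\}$ and $\partial R_-=s\times\{0\}$. We co-orient
$R_+$ outwards and $R_-$ inwards. A \emph{product} is a sutured manifold
$P\times[0,1]$ with $s=\partial P$. One calls $M$ \emph{taut} if it is
irreducible and the surfaces $R_\pm$ are incompressible and minimize the
Thurston norm in $H_2(M,\gamma)$.

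Let $S\subset M$ be a properly embedded co-oriented surface that meets
$\gamma$ in vertical arcs and in horizontal circles co-oriented upwards.
The boundary of $M'=M\cut S$ contains two copies of $S$: a copy $S_+$
co-oriented outwards, and a copy $S_-$ co-oriented inwards. We make $M'$ a
sutured manifold by adding $S_\pm$ to $R_\pm$, and adding to $\gamma$ a
neighbourhood of the corners $S_+\cap R_-$ and $S_-\cap R_+$. This is the
\emph{decomposition} of $M$ along $S$.

\begin{thm}[Gabai {\cite[Theorem 4.2]{Gabai1}}]\label{thm:Gabai}
A connected taut sutured manifold with non-empty boundary can be reduced to
a product by a finite sequence of decompositions, each along a surface $S$
with the following properties:
\begin{enumerate}
\item[\rm(i)] $S$ is connected and has non-empty boundary;
\item[\rm(ii)] $S$ meets each component of $R_\pm$ in a family, possibly
empty, of parallel, coherently oriented, non-separating arcs or circles.
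\end{enumerate}
\end{thm}

A \emph{closure} of $M$ is a closed connected $3$--manifold $Y$, together
with a connected non-separating surface $R$ of genus at least $2$, such
that
\[
 Y\cut R=M\cup_\gamma(T\times[0,1])
\]
for some compact connected surface $T$ with $\partial T=s$. The two copies
of $R$ are then
\[
 \bar R_+=R_+\cup(T\times\{1\}),\qquad \bar R_-=R_-\cup(T\times\{0\}).
\]
The \emph{genus} of the closure is that of $R$. It determines $T$, so two
closures of the same genus differ by regluing. If $M$ has a closure, then
every component of $R_\pm$ has non-empty boundary, and adding handles to
$T$ gives closures of every larger genus.

The next proposition finds closures of $M$ and of $M'$ in one and the same
$3$--manifold.

\begin{prop}\label{prop:closure}
Suppose that $M$ has a closure, and let $M'$ be its decomposition along a
surface $S$ satisfying {\rm(i)} and {\rm(ii)}. For each sufficiently large
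$g$ there is a closure $(Y,R)$ of $M$ of genus $g$ with the following
property. For all large $n$ there are surfaces $F_n\subset Y$ such that
$(Y,F_n)$ is a closure of $M'$ and
\begin{equation}\label{eq:progression}
 [F_{n+1}]=[F_n]+[R],\qquad\chi(F_{n+1})=\chi(F_n)+\chi(R).
\end{equation}
\end{prop}

\begin{proof}
\emph{Extending $S$.} If $S$ meets an annulus of $\gamma$ in circles,
shrink the annulus so that these circles come to lie in $R_+$. This does
not change $M'$. The circles are now boundary-parallel in $R_+$, and are
co-oriented away from $\gamma$. We are left with
$S\cap\gamma=p\times[0,1]$ for a finite set $p\subset s$. The signed count
of $p$ is zero, since $p$ bounds $S\cap R_+$.

If $T$ has large enough genus, it contains a properly embedded co-oriented
$1$--manifold $c$ such that $\partial c=p$, some component of $c$ is a
circle, and $T\cut c$ is connected. To see this, join the points of $p$ in
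pairs of opposite sign by arcs. Add handles to remove the crossings and to
connect the complementary regions, and add one more handle to carry the
circle. Put
\[
 W=M\cup(T\times[0,1]),\qquad\bar S=S\cup(c\times[0,1]),\qquad
 c_\pm=\bar S\cap\bar R_\pm.
\]
There is a loop $\delta\subset T$ crossing $c$ exactly once, so the classes
$[c_\pm]\in H_1(\bar R_\pm;\Z)$ are primitive. We claim also:
\begin{itemize}
\item[$(*)$] every point of $\bar R_+$ is joined to $\delta$ by a path that
crosses $c_+$ only negatively, and every point of $\bar R_-$ is joined to
$\delta$ by a path that crosses $c_-$ only positively.
\end{itemize}
As $T\cut c$ is connected, it suffices to reach $T$ from each component $V$
of $R_\pm$. If the family in (ii) consists of arcs or is empty, every
complementary region meets $\partial V$. If it consists of circles, one
region contains $\partial V$ and the others are annuli between the circles,
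from which that region can be reached by travelling in either direction.
Finally, any circles that were moved out of $\gamma$ lie in $R_+$, and are
crossed negatively on the way to $T$. This proves $(*)$.

\medskip
\emph{The surfaces $F_n$.} The mapping class group acts transitively on
primitive homology classes. We can therefore identify both $\bar R_+$ and
$\bar R_-$ with a surface $R$, preserving orientations, so that
$[c_+]=[c_-]$. Let
\[
 Y=W\cup(R\times[0,1]),\qquad
 R\times\{0\}=\bar R_+,\quad R\times\{1\}=\bar R_-.
\]
Then $(Y,R)$ is a closure of $M$.

Let $u\colon W\to\R/\Z$ be the collapse map of a bicollar of $\bar S$. Thus
$u=\frac12$ outside the bicollar, $u$ increases once around the circle as
one crosses it positively, and $\bar S=u^{-1}(0)$. The restrictions of $u$
to $\bar R_+$ and $\bar R_-$ are homotopic maps on $R$. They lift
respectively to functions
\[
 a,\,b\colon\tilde R\to\R
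\]
on the same infinite cyclic cover, which is connected because $[c_\pm]$ is
primitive. The generating deck transformation adds $1$ to both functions.
Hence both are proper, and $a-b$ is bounded.

For $n$ so large that $b+n>a$, the function
\[
 \tilde u_n=(1-t)\,a+t\,(b+n)\qquad\text{on }\tilde R\times[0,1]
\]
is strictly increasing in $t$, and descends to give an extension
$u_n\colon Y\to\R/\Z$ of $u$. Let $F_n=u_n^{-1}(0)$, with its corners
smoothed. The part of $F_n$ in $R\times[0,1]$ is a copy of
$\tilde u_n^{-1}(0)$, which is a graph over the compact surface
\[
 Q_n=\{\,a\le0\le b+n\,\}\subset\tilde R.
\]
Thus $F_n=\bar S\cup Q_n$. The difference $u_{n+1}-u_n$ is dual to $R$. The
surface $Q_{n+1}$ is obtained from $Q_n$ by attaching, along circles, the
copy $\{-n-1\le b\le-n\}$ of $R\cut c_-$. These two facts give
\eqref{eq:progression}.

\medskip
\emph{Connectedness.} Follow a path as in $(*)$, and then run repeatedly
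around $\delta$ in the appropriate direction. This shows that from each
point of $\tilde R$ there is a path along which $a$ decreases weakly to
$-\infty$, and another along which $b$ increases weakly to $+\infty$.

Choose a compact connected set $Z\subset\tilde R$ containing a level set of
$a$. After a deck transformation, $Z$ lies in $\{a\le0\}$ and contains
$\{a=-k\}$ for some $k\ge0$. Take $n$ so large that $b+n\ge0$ on
$Z\cup\{a\ge-k\}$. Then $Z\subset Q_n$. From a point of $Q_n$ with
$a\ge-k$, follow a path of the first kind; from a point with $a<-k$, follow
one of the second kind. In either case the path reaches $\{a=-k\}$, and it
stays in $Q_n$ until it first does so. Hence $Q_n$ is connected.

By (i), every component of $\bar S$ has boundary, so $F_n$ is connected
too. It is non-separating, because the loop $\delta\times\{\frac12\}$ in
$T\times[0,1]$ crosses it once.

\medskip
\emph{The complement of $F_n$.} The surface $F_n$ divides each vertical
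interval of $R\times[0,1]$ into an initial segment, a final segment, and
intermediate segments with both ends on $F_n$. Lift each intermediate
segment so that $\tilde u_n$ runs from $0$ to $1$ along it. This identifies
their union with the product
\[
 \{\,a\le0,\ 1\le b+n\,\}\times[0,1]=Q_{n-1}\times[0,1].
\]

The initial segments, lifted so as to end on $\tilde u_n^{-1}(0)$, are
parametrized by $\{-1\le a\le0\}$, which is a copy of $\bar R_+\cut c_+$.
They form an external collar on this part of the boundary of
$W\cut\bar S$. Along the edge $a=0$, which adjoins $\bar S_+$, the collar
tapers to zero thickness. Along the edge $a=-1$, which adjoins $\bar S_-$,
it ends in vertical annuli shared with $Q_{n-1}\times[0,1]$. In the same
way, the final segments form a collar on $\bar R_-\cut c_-$ that tapers
next to $\bar S_-$ and ends in vertical annuli next to $\bar S_+$.

Absorbing these collars, we see that $Y\cut F_n$ is obtained from
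$W\cut\bar S$ by attaching $Q_{n-1}\times[0,1]$ along annular
neighbourhoods of the corners $\bar S_-\cap\bar R_+$ and
$\bar S_+\cap\bar R_-$. Now
\[
 W\cut\bar S=(M\cut S)\cup\bigl((T\cut c)\times[0,1]\bigr),
\]
with the two pieces joined along what remains of $\gamma$. In the first
piece, the corners just named are exactly those that are added to $\gamma$
in forming $M'$. In the second piece, they run along one horizontal edge of
each of the two copies of $c\times[0,1]$, and we slide the attaching strips
from these edges onto the faces themselves. The result is
\[
 Y\cut F_n=M'\cup(T'\times[0,1]),\qquad T'=Q_{n-1}\cup(T\cut c),
\]
where the product is attached along the sutures of $M'$, and the two parts
of $T'$ are joined along both copies of $c$. For large $n$ both parts are
connected, and so $T'$ is connected. The genus of $F_n$ tends to infinity
by \eqref{eq:progression}. Thus $(Y,F_n)$ is a closure of $M'$ for all
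large $n$.
\end{proof}

\begin{cor}\label{cor:taut}
If $M$ is a connected taut sutured manifold, then all of its closures of
sufficiently large genus are extremal.
\end{cor}

\begin{proof}
We may assume that $M$ has a closure. We prove the conclusion for every
such sutured manifold that has a sequence of decompositions as in
Theorem~\ref{thm:Gabai}, by induction on the length of the sequence. The
closures of a product are fibred, and so are extremal by
Proposition~\ref{prop:linear}.

Otherwise, let $M'$ be the next term of the sequence. For large $g$, take
$(Y,R)$ and $F_n$ from Proposition~\ref{prop:closure}. By the induction
hypothesis, $(Y,F_n)$ is extremal for all large $n$. Let $w$ be any class
with $w\cdot R$ odd. By \eqref{eq:progression}, there are arbitrarily large
$n$ for which $w\cdot F_n$ and $w\cdot F_{n+2}$ are both odd, and the
genera of these two surfaces differ by $2(g-1)$. The triangle inequality
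and Proposition~\ref{prop:linear} give
\[
 2\|R\|_w\ \ge\ \|F_{n+2}\|_w-\|F_n\|_w\ =\ 2(g-1)r_2\ =\ 2r_g.
\]
Together with Lemma~\ref{lem:bound}, this shows that $(Y,R)$ is extremal.
Every other closure of genus $g$ is a regluing of this one, and so is
extremal as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to produce closures of large genus from a knot, and cabling does
this. Let $K'$ denote the $(2,1)$--cable of $K$, which runs twice along the
longitude and once around the meridian. On the $0$--surgery of any knot in
$S^3$, let $w$ denote the non-zero class in mod $2$ first homology.

\begin{lem}\label{lem:cable}
If $I(Y_1(K))=0$, then $I(Y_0(K),w)=0$ and $I(Y_1(K'))=0$.
\end{lem}

\begin{proof}
We follow \cite[Section 2]{LPZ}. For $n\ge0$, apply
Theorem~\ref{thm:triangle} to the core of the surgery torus in
$Y_{1/n}(K)$. This gives an exact triangle whose terms are
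\[
 I(Y_{1/n}(K)),\qquad I(Y_0(K),w),\qquad I(Y_{1/(n+1)}(K)).
\]
When $n=0$ the first term is $I(S^3)=0$, so the hypothesis forces
$I(Y_0(K),w)=0$. It follows inductively that $I(Y_{1/n}(K))=0$ for all
$n\ge0$. Finally, $Y_1(K')\cong Y_{1/4}(K)$, by the classical formula for
surgery on a cable \cite[Lemma 7.2]{Gordon}.
\end{proof}

Now let $K$ be non-trivial, with exterior $E(K)$, and let $\Sigma$ be a
Seifert surface of least genus $g\ge1$. Make $M=E(K)\cut\Sigma$ a sutured
manifold by taking $R_\pm$ to be the two copies of $\Sigma$. It is
connected, and it is taut because $E(K)$ is irreducible and $\Sigma$ has
least genus.

The exterior $E(K')$ is the union of $E(K)$ and a cable space. The cable
space fibres over the circle, with fibre a pair of pants $P$ bounded by two
longitudes of $K$ and one longitude of $K'$. Two parallel copies of
$\Sigma$, together with $P$, form a Seifert surface $\Sigma'$ for $K'$ of
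genus $2g$. Cutting along $\Sigma'$ divides $E(K)$ into $M$ and
$\Sigma\times[0,1]$, and turns the cable space into $P\times[0,1]$. Thus
\[
 E(K')\cut\Sigma'=M\cup\bigl((P\cup\Sigma)\times[0,1]\bigr).
\]
Here $P\cup\Sigma$ is connected and has two boundary circles. One is
attached to the suture of $M$, and the other is the new suture.

Put $K_0=K$ and $K_{j+1}=K_j'$, and repeat this construction. We obtain a
Seifert surface for $K_j$ of genus $2^jg$, whose complement is
$M\cup(T_j\times[0,1])$ for a connected surface $T_j$ with two boundary
circles. The $0$--surgery on $K_j$ caps off the free boundary circle of
$T_j$ with a disk, and completes the Seifert surface to a closed surface
$R_j$. Hence, for $j\ge1$, the pair $(Y_0(K_j),R_j)$ is a closure of $M$ of
genus $2^jg$. For large $j$, Corollary~\ref{cor:taut} gives
\[
 \|R_j\|_w=(2^jg-1)\,r_2>0,
\]
and in particular $I(Y_0(K_j),w)\ne0$.

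If every homomorphism $\pi_1(Y_1(K))\to\SO(3)$ were trivial, then
$I(Y_1(K))$ would vanish. Repeated use of Lemma~\ref{lem:cable} would then
give $I(Y_0(K_j),w)=0$ for all $j$, contrary to what we have just shown.
\qed

\begin{thebibliography}{99}

\bibitem{BS}
\textbf{J\,A Baldwin}, \textbf{S Sivek}, \emph{Naturality in sutured
monopole and instanton homology}, J. Differential Geom. 100 (2015) 395--480

\bibitem{BD}
\textbf{P\,J Braam}, \textbf{S\,K Donaldson}, \emph{Floer's work on
instanton homology, knots and surgery}, from: ``The Floer memorial
volume'', Progr. Math. 133, Birkh\"auser (1995) 195--256

\bibitem{Donaldson}
\textbf{S\,K Donaldson}, \emph{Floer homology groups in Yang--Mills
theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press
(2002)

\bibitem{FS}
\textbf{R Fintushel}, \textbf{R\,J Stern}, \emph{The blowup formula for
Donaldson invariants}, Ann. of Math. 143 (1996) 529--546

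\bibitem{Floer}
\textbf{A Floer}, \emph{Instanton homology and Dehn surgery}, from: ``The
Floer memorial volume'', Progr. Math. 133, Birkh\"auser (1995) 77--97

\bibitem{Gabai1}
\textbf{D Gabai}, \emph{Foliations and the topology of $3$--manifolds},
J. Differential Geom. 18 (1983) 445--503

\bibitem{Gabai3}
\textbf{D Gabai}, \emph{Foliations and the topology of $3$--manifolds.
III}, J. Differential Geom. 26 (1987) 479--536

\bibitem{Gordon}
\textbf{C\,McA Gordon}, \emph{Dehn surgery and satellite knots}, Trans.
Amer. Math. Soc. 275 (1983) 687--708

\bibitem{Juhasz}
\textbf{A Juh\'asz}, \emph{Floer homology and surface decompositions},
Geom. Topol. 12 (2008) 299--350

\bibitem{KM-Structure}
\textbf{P\,B Kronheimer}, \textbf{T\,S Mrowka}, \emph{Embedded surfaces and
the structure of Donaldson's polynomial invariants}, J. Differential Geom.
41 (1995) 573--734

\bibitem{KM-P}
\textbf{P\,B Kronheimer}, \textbf{T\,S Mrowka}, \emph{Witten's conjecture
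and Property P}, Geom. Topol. 8 (2004) 295--310

\bibitem{KM-Dehn}
\textbf{P\,B Kronheimer}, \textbf{T\,S Mrowka}, \emph{Dehn surgery, the
fundamental group and $SU(2)$}, Math. Res. Lett. 11 (2004) 741--754

\bibitem{KM-Sutures}
\textbf{P\,B Kronheimer}, \textbf{T\,S Mrowka}, \emph{Knots, sutures, and
excision}, J. Differential Geom. 84 (2010) 301--364

\bibitem{LPZ}
\textbf{T Lidman}, \textbf{J Pinz\'on-Caicedo}, \textbf{R Zentner},
\emph{Toroidal integer homology three-spheres have irreducible
$SU(2)$--representations}, J. Topol. 16 (2023); arXiv:2101.02621

\bibitem{Munoz2}
\textbf{V Mu\~noz}, \emph{Donaldson invariants for connected sums along
surfaces of genus $2$}, arXiv:dg-ga/9702004

\bibitem{Munoz}
\textbf{V Mu\~noz}, \emph{Ring structure of the Floer cohomology of
$\Sigma\times S^1$}, Topology 38 (1999) 517--528

\bibitem{Ni}
\textbf{Y Ni}, \emph{Some applications of Gabai's internal hierarchy},
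arXiv:1111.0914

\bibitem{OS}
\textbf{P Ozsv\'ath}, \textbf{Z Szab\'o}, \emph{Holomorphic triangle
invariants and the topology of symplectic four-manifolds}, Duke Math. J.
121 (2004) 1--34

\bibitem{Scaduto}
\textbf{C\,W Scaduto}, \emph{Instantons and odd Khovanov homology},
J. Topol. 8 (2015) 744--810

\end{thebibliography}
\end{document}
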